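\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{\mathcal O}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cL{\mathcal L}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\si{\sigma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Time splitting for NLS in the energy space]{Beyond order one half: time splitting for nonlinear Schr\"odinger equations in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

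\begin{abstract}
We study the classical Lie--Trotter scheme, with no cutoff, for the nonlinear Schr\"odinger equation on $\R^d$ with an at most quadratic potential. For finite energy solutions, we prove convergence in $L^2$ with an order strictly larger than $1/2$, in every dimension and for every energy-subcritical power. For the cubic equation, the error is $\O(\tau)$ in dimensions one and two and $\O(\tau|\ln\tau|)$ in dimension three, and these bounds are optimal. The proof relies on a bilinear virial estimate and on discrete Strichartz estimates which require no localization.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
We are interested in the approximation in time of
\begin{equation}\label{eq:NLS}
i\partial_tu=Hu+W(x)u+\eps|u|^{2\si}u,\quad u_{\mid t=0}=u_0,\qquad H=-\Delta+V(x),
\end{equation}
where $x\in\R^d$, $d\ge1$, $\eps=\pm1$ and $0<\si<\frac2{(d-2)_+}$. The model case is the Gross--Pitaevskii equation, for which $\si=1$, $d\le3$ and $V$ is a harmonic trap; see \cite{BaoCai}. Our potentials are those considered by Carles \cite{Carles}.

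\begin{assumption}\label{hyp}
We have $V\in C^\infty(\R^d;[1,\infty))$, with $\partial^\alpha V\in L^\infty$ for $|\alpha|\ge2$, and $W\in W^{2,\infty}(\R^d;\R)$.
\end{assumption}

Adding a constant to $V$ changes the exact and numerical solutions by the same phase, so the equation without potential is included. We write $S(t)=e^{-itH}$. The energy space $\cH^1$ is the domain of $H^{1/2}$, with
\[
\|\phi\|_{\cH^1}^2=\|\nabla\phi\|_{L^2}^2+\|\sqrt V\phi\|_{L^2}^2.
\]
Equation \eqref{eq:NLS} is locally well-posed in $\cH^1$, and its solutions are global if $\eps=1$ or $\si<2/d$ \cite[Section~4]{Carles}.

\subsection{Time discretization}
Let $N(t)\phi=e^{-it(W+\eps|\phi|^{2\si})}\phi$. The Lie--Trotter scheme with time step $\tau$ is
\begin{equation}\label{eq:scheme}
u^{n+1}=S(\tau)N(\tau)u^n,\quad n\ge0.
\end{equation}
Its convergence for smooth solutions is classical \cite{BBD,Lubich}. For the cubic equation without potential and $d\le3$, it has order one for $H^2$ solutions \cite{ESS}. For $H^2$ solutions on bounded domains, with rough potentials or small $\si$, see \cite{BaoMaWang,BaoWang}.

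At lower regularity, the available results concern modified schemes. Ignat \cite{Ignat} inserted a frequency cutoff in \eqref{eq:scheme} in order to obtain Strichartz estimates in discrete time. For the resulting filtered scheme, Choi and Koh \cite{ChoiKoh} obtained the order $1/2$ for $H^1$ data. The work closest to ours is \cite{Carles}, where potentials are allowed and $S(\tau)$ is replaced by $\Pi_{1/\tau}S(\tau)$, with
\begin{equation}\label{eq:Pi}
\Pi_\lambda=\chi^2(H/\lambda),\qquad \chi\in C^\infty(\R),\quad \mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}.
\end{equation}
The main theorem there gives an $L^2$ error $\O(\tau^{1/2})$ for $\cH^1$ solutions, provided that $\si<2/d$, or $d\le5$ and $\si\ge1/2$. Order one is obtained for solutions in the domain of $H$, when $\si\ge 1/2$. Cutoffs are also used for $L^2$ data in \cite{CKK}, where the convergence of \eqref{eq:scheme} itself for rough data is described as open, and for singular potentials in \cite{BaoWangWu}.

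The order $1/2$ is commonly regarded as the natural barrier for classical schemes with $H^1$ data \cite{CKK,ORS}, and new integrators have been designed to overcome it. For the cubic equation on $\R^d$ without potential, the Fourier integrator of Ostermann, Rousset and Schratz \cite{ORS} has order $5/6$, $3/4$, $2/3$ for $d=1,2,3$ respectively. On the one-dimensional torus, the modified splitting of \cite{Wu} has order almost $4/5$, and the methods of \cite{LiWu,CLWY} have order almost one. We show that on $\R^d$, the unmodified scheme \eqref{eq:scheme} is not subject to this barrier.

\subsection{Main results}
Set $\nu=1-\frac{d\si}{2\si+2}\in(0,1)$ and, if $d\ge4$, $\gamma=\frac{\si\nu}{d-3+2\nu}\in(0,1)$. Define
\begin{equation}\label{eq:eta}
\eta(\tau)=\begin{cases}
\tau^{(1+\si)/2}&\text{if }d\le2,\ \si\le1,\\
\tau&\text{if }d\le2,\ \si>1,\\
\tau^{(1+\si)/2}|\ln\tau|^\si&\text{if }d=3,\ \si\le1,\\
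\tau^{1/\si}&\text{if }d=3,\ 1<\si<2,\\
\tau^{1/(2-\gamma)}&\text{if }d\ge4.
\end{cases}
\end{equation}
In all cases, $\eta(\tau)=\O(\tau^{1/2+c})$ for some $c>0$.

\begin{theorem}\label{theo:main}
Let $d\ge1$, $0<\si<\frac2{(d-2)_+}$, $T,A>0$, and suppose that Assumption~\ref{hyp} holds. There are $C,\tau_0>0$, depending only on $d,\si,V,W,T,A$, with the following property. Let $u\in C([0,T];\cH^1)$ solve \eqref{eq:NLS}, with $\sup_{[0,T]}\|u(t)\|_{\cH^1}\le A$. If $0<\tau\le\tau_0$ and $\|u^0-u_0\|_{L^2}\le A\eta(\tau)$ (for instance $u^0=u_0$), then the sequence \eqref{eq:scheme} satisfies
\[
\|u^n-u(n\tau)\|_{L^2(\R^d)}\le C\eta(\tau),\qquad0\le n\tau\le T.
\]
\end{theorem}

Compared with the $\cH^1$ result of \cite{Carles}, the order is larger in every case, the restrictions on $d$ and $\si$ disappear, and so does the cutoff. For the cubic equation, the error is $\O(\tau)$ if $d\le2$ and $\O(\tau|\ln\tau|)$ if $d=3$, which also improves on the orders in \cite{ORS}. Our second result shows that for $d\le3$, the power of $\tau$ in \eqref{eq:eta} is either optimal or equal to the classical order of the method.

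\begin{theorem}\label{theo:sharp}
Let $V\equiv1$ and $W\equiv0$. Suppose that $d\le2$ and $\si\le1$, or that $d=3$ and $\si<2$. There are $T,A,c>0$ such that for every small $\tau>0$, some solution of \eqref{eq:NLS} with $\sup_{[0,T]}\|u(t)\|_{\cH^1}\le A$ satisfies, for $u^0=u_0$,
\[
\max_{0\le n\tau\le T}\|u^n-u(n\tau)\|_{L^2}\ge\begin{cases}
c\,\tau^{(1+\si)/2}&\text{if }d=3,\ \si<1,\\
c\,\eta(\tau)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In particular, the logarithm cannot be removed for the cubic equation in $\R^3$.

\begin{remark}[On the cutoff]
The filtered scheme of \cite{Carles} cannot satisfy Theorem~\ref{theo:main}. Its iterates have spectral support in $\{H\le2/\tau\}$, while a unit vector of $\cH^1$ spectrally supported in $\{2/\tau<H\le4/\tau\}$ has $L^2$ norm at least $\tau^{1/2}/2$.
\end{remark}

\begin{remark}[Strang splitting]
The estimate of Theorem~\ref{theo:main} also holds for
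\[
\big(N(\tau/2)S(\tau)N(\tau/2)\big)^nu_0=N(\tau/2)\big(S(\tau)N(\tau)\big)^nN(-\tau/2)u_0.
\]
Indeed, $|N(\pm\tau/2)\zeta-\zeta|\lesssim\varrho(\zeta):=(\tau+\min(1,\tau|\zeta|^{2\si}))|\zeta|$, and $\varrho(\zeta+e)\lesssim\varrho(\zeta)+|e|$. On bounded sets of $H^1$, Sobolev embedding gives $\|\varrho(\phi)\|_{L^2}\lesssim\tau^{1/\max(1,(d-2)\si)}\lesssim\eta(\tau)$.
\end{remark}

\begin{remark}[What remains open]
We do not know whether the logarithm is needed when $d=3$ and $\si<1$, and we make no claim of optimality for $d\ge4$. The proof uses dispersion in the whole space and does not apply to the torus.
\end{remark}

\subsection{Outline of the proof}
The cutoff \eqref{eq:Pi} is used only in the analysis. It is applied to the exact solution, at a frequency $1/\eta(\tau)$ much larger than $\tau^{-1/2}$. Its properties are recalled in Section~\ref{sec:tools}.

Section~\ref{sec:strichartz} contains the two linear ingredients. The first is a bilinear estimate for $S(t)$ which gains half a derivative. The second rests on the observation that, without a cutoff, discrete Strichartz estimates fail only because of the diagonal term in the $TT^*$ argument. We keep this term and measure it in $L^2$.

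Section~\ref{sec:cauchy} collects bounds on the exact solution. In Section~\ref{sec:consistency}, the consistency error is written as a quadrature error, as in \cite{Lubich,Ignat}. It involves two derivatives of the solution. The energy controls one of them, and we recover the other, or part of it, by using the bilinear estimate twice.

Stability is proved in Section~\ref{sec:stability}. In contrast with \cite{Carles,ChoiKoh}, we never differentiate the numerical solution. Since $N(\tau)$ preserves the modulus, the discrete nonlinearity saturates at height $1/\tau$, and an $L^2$ error smaller than $\tau^{1/2}$ then acts as a subcritical potential. Theorem~\ref{theo:sharp} is proved in Section~\ref{sec:sharp}.

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\<\phi,\psi\>=\int\phi\bar\psi$, and $L^qY=L^q(0,T;Y)$. Let $t_k=k\tau$. For a set $I$ of consecutive integers in $[0,T/\tau]$, we put $|I|=\tau\,\#I$ and
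\[
\|F\|_{\ell^q(I;Y)}=\Big(\tau\sum_{k\in I}\|F^k\|_Y^q\Big)^{1/q}.
\]
We write $\ell^qY$ when $I$ is maximal. In such norms, functions of $t$ are evaluated at the times $t_k$. The letters $L,M$ denote dyadic integers $1,2,4,\dots$ Implicit constants may depend on $d,\si,V,W,T,A$, and $\tau$ is always assumed small. Finally,
\[
r_0=2\si+2,\qquad \frac2{q_0}=\frac{d\si}{2\si+2}=1-\nu,\qquad D=\max(d,2).
\]

\section{Technical tools}\label{sec:tools}

\subsection{Spectral localization}
Let $J=(\partial_1,\dots,\partial_d,\sqrt V)$, so that $H=J^*J$.

\begin{proposition}[{From \cite[Section~2]{Carles}}]\label{prop:carles}
We have $|\nabla V|\lesssim\sqrt V$. Moreover, for $1<p<\infty$ and $p\le\tilde p\le\infty$,
\begin{gather}
\|J\phi\|_p\approx\|H^{1/2}\phi\|_p,\label{eq:equiv}\\
\|\Pi_{L^2}\phi\|_{\tilde p}\lesssim L^{d/p-d/\tilde p}\|\phi\|_p,\label{eq:bernstein}\\
\|(1-\Pi_{L^2})\phi\|_p\lesssim L^{-1}\|H^{1/2}\phi\|_p.\notag
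\end{gather}
\end{proposition}

Thus $JH^{-1/2}$ and its adjoint are bounded on $L^p$ for $1<p<\infty$, and
\begin{equation}\label{eq:factor}
1-\Pi_{L^2}=L^{-1}\mathcal B_LJ,
\end{equation}
where $\mathcal B_L=L(1-\Pi_{L^2})H^{-1/2}(JH^{-1/2})^*$ is bounded on $L^p$, uniformly in $L$.

We also use the orthogonal projections $\phi_{\le L}=\mathbf 1_{[0,L^2]}(H)\phi$ and $\phi_L=\phi_{\le L}-\phi_{\le L/2}$. Note that $\phi_{\le1/2}=0$. We call $\phi$ \emph{$L$-localized} if $\phi=\phi_{\le L}$, in which case $\phi=\Pi_{L^2}\phi$. Summing \eqref{eq:bernstein} over dyadic pieces gives
\begin{equation}\label{eq:Linfty}
\|\phi_{\le L}\|_\infty\lesssim\Gamma_L\|\phi\|_{\cH^1},\qquad
\Gamma_L:=\begin{cases}\ln(2L)&\text{if }d\le2,\\ L^{(d-2)/2}&\text{if }d\ge3.\end{cases}
\end{equation}
Writing $|\phi|^\mu=\sum_L(|\phi_{\le L}|^\mu-|\phi_{\le L/2}|^\mu)$, we deduce that for localized $\phi$ with $\|\phi\|_{\cH^1}\lesssim1$,
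\begin{equation}\label{eq:telescope}
|\phi|^\mu\lesssim\sum_L\Gamma_L^{\mu-1}|\phi_L|,\qquad\mu\ge1.
\end{equation}

\begin{lemma}\label{lem:deriv}
Let $\phi$ be $L$-localized, and let $\psi$ be either $\partial^\alpha\phi$ or $[H,\partial^\alpha]\phi$. Then
\[
\|\psi\|_2+L^{-1}\|\psi\|_{\cH^1}\le C_\alpha L^{|\alpha|}\|\phi\|_2.
\]
\end{lemma}
\begin{proof}
The operator $H$ is essentially self-adjoint on $C_c^\infty$, so its domain is $\{\psi\in L^2:H\psi\in L^2\}$. We show by induction on $|\alpha|$ that
\[
\|\partial^\alpha\phi\|_2+L^{-1}\|\partial^\alpha\phi\|_{\cH^1}+L^{-2}\|H\partial^\alpha\phi\|_2\lesssim L^{|\alpha|}\|\phi\|_2.
\]
This is clear for $\alpha=0$, and the middle term is always controlled by the other two. Since $|[H,\partial^\alpha]\phi|\lesssim\sum_{|\beta|<|\alpha|}\sqrt V|\partial^\beta\phi|$, the induction hypothesis bounds $\partial^\alpha\phi$ and $[H,\partial^\alpha]\phi$ in $L^2$ by $CL^{|\alpha|}\|\phi\|_2$. The identity $H\partial^\alpha\phi=\partial^\alpha H\phi+[H,\partial^\alpha]\phi$ closes the induction, because $H\phi$ is $L$-localized. It remains to note that
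\[
|J[H,\partial^\alpha]\phi|\lesssim\sum_{|\beta|<|\alpha|}\big(|V\partial^\beta\phi|+\sqrt V|\nabla\partial^\beta\phi|\big),\qquad V\partial^\beta\phi=(H+\Delta)\partial^\beta\phi.\qedhere
\]
\end{proof}

\subsection{Function spaces}
We use the spaces of Koch and Tataru \cite{KochTataru}. A \emph{free solution} is a function $S(t)\phi$. For $1\le p<\infty$, a $\cU^p$ atom is a function $\sum_j\mathbf 1_{I_j}(t)S(t)\phi_j$, where the $I_j$ are finitely many disjoint intervals of $[0,T]$ and $\sum_j\|\phi_j\|_2^p\le1$. The norm $\|z\|_{\cU^p}$ is the infimum of $\sum|\lambda_l|$ over all decompositions $z=\sum\lambda_lz_l$ into atoms. We also set
\[
\|z\|_{\cV^p}=\sup_t\|z(t)\|_2+\sup_{s_0<s_1<\dots}\Big(\sum_j\|S(-s_{j+1})z(s_{j+1})-S(-s_j)z(s_j)\|_2^p\Big)^{1/p}.
\]
For right-continuous $z:[0,T]\to L^2$, we have \cite[Section~2]{HHK}
\begin{equation}\label{eq:UV}
\|z\|_{\cU^{\tilde p}}\lesssim\|z\|_{\cV^p}\lesssim\|z\|_{\cU^p},\qquad1\le p<\tilde p<\infty.
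\end{equation}
Bounded functions of $H$ act on these spaces with at most their $L^2$ operator norm. Two further facts are checked on atoms. First,
\begin{equation}\label{eq:square}
\sum_L\|z_L\|_{\cU^2}^2\le\|z\|_{\cU^2}^2.
\end{equation}
Second, linear estimates for free solutions in $L^qL^r$ with $q\ge2$, and bilinear ones in $L^2L^2$, extend to $\cU^2$.

\section{Strichartz estimates}\label{sec:strichartz}

\subsection{Continuous time}
We call $(q,r)$ admissible if $2<q\le\infty$, $2\le r<\infty$ and $2/q=d(1/2-1/r)$. The pair $(q_0,r_0)$ is admissible. By \cite{Fujiwara} and interpolation, there is $\delta>0$ such that for all admissible pairs,
\begin{equation}\label{eq:disp}
\|S(t)\phi\|_r\lesssim|t|^{-2/q}\|\phi\|_{r'},\qquad0<|t|\le\delta.
\end{equation}
The usual Strichartz estimates on $[0,T]$ follow \cite{KeelTao}. If $z$ is a free solution, then
\begin{equation}\label{eq:duhamel-der}
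\partial^\alpha z(t)=S(t)\partial^\alpha z(0)+i\int_0^tS(t-t')[H,\partial^\alpha]z(t')dt'.
\end{equation}
With \eqref{eq:equiv} and Lemma~\ref{lem:deriv}, we obtain, for $(q,r)$ admissible,
\begin{equation}\label{eq:str}
\begin{gathered}
\|z\|_{L^qL^r}\lesssim\|z\|_{\cU^2},\qquad\|Jz\|_{L^qL^r}\lesssim\|H^{1/2}z\|_{\cU^2},\\
\|\partial^\alpha z_{\le L}\|_{L^qL^r}\lesssim L^{|\alpha|}\|z\|_{\cU^2}.
\end{gathered}
\end{equation}
The exponent $q$ may be lowered since $T$ is finite. In particular, \eqref{eq:str} holds in $L^4L^{2D/(D-1)}$. By \eqref{eq:equiv} and \eqref{eq:bernstein}, an $L$-localized $y$ then satisfies
\begin{equation}\label{eq:str2}
\|y\|_{L^4L^{2D}}+L^{-1}\|Jy\|_{L^4L^{2D}}\lesssim L^{(D-2)/2}\|y\|_{\cU^2}.
\end{equation}
Note that the product maps $L^4L^{2D}\times L^4L^{2D/(D-1)}$ to $L^2L^2$.

\subsection{A bilinear estimate}
Without potential, the next estimate goes back to Bourgain \cite{Bourgain}; see \cite{Poiret} for the harmonic oscillator. We derive it from the bilinear virial identity of Planchon and Vega \cite{PV}, followed by a trace argument in the spirit of \cite{Planchon}.

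\begin{proposition}\label{prop:bilinear}
If $y$ is $L$-localized, $z=z_M$ and $|\alpha|\le2$, then
\[
\|y\,\partial^\alpha z\|_{L^2L^2}\lesssim L^{(D-1)/2}M^{|\alpha|-1/2}\|y\|_{\cU^2}\|z\|_{\cU^2}.
\]
\end{proposition}
\begin{proof}
For $M\le L$, this follows from \eqref{eq:str} and \eqref{eq:str2}. So let $M>L$. We may assume that $y$ and $z$ are free solutions, normalized in $L^2$.

\emph{Step 1.} Write $x=(s,x')\in\R\times\R^{d-1}$. For a free solution $a$ with localized data, define functions of $(t,s)$ by
\[
(\rho_a,j_a,k_a,\pi_a)=\int_{\R^{d-1}}\big(|a|^2,\ \IM(\bar a\partial_sa),\ |\partial_sa|^2,\ |a|^2\partial_sV\big)dx'.
\]
They satisfy
\[
\partial_t\rho_a=-2\partial_sj_a,\qquad\partial_tj_a=-\partial_s\big(2k_a-\tfrac12\partial_s^2\rho_a\big)-\pi_a,
\]
all computations being justified by Lemma~\ref{lem:deriv}. Given a second such solution $b$, let $\Psi(t,s,x',x'')=a(t,s,x')\overline{b(t,s,x'')}$ and
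\[
\mathcal M(t)=\iint\sgn(s-\tilde s)\big(j_a(s)\rho_b(\tilde s)-\rho_a(s)j_b(\tilde s)\big)ds\,d\tilde s.
\]
Integration by parts gives
\begin{align*}
\mathcal M'(t)={}&4\int\big(k_a\rho_b+\rho_ak_b-2j_aj_b+\tfrac12\partial_s\rho_a\partial_s\rho_b\big)ds\\
&-\iint\sgn(s-\tilde s)\big(\pi_a(s)\rho_b(\tilde s)-\rho_a(s)\pi_b(\tilde s)\big)ds\,d\tilde s.
\end{align*}
The first integral equals $\|\partial_s\Psi(t)\|_{L^2(\R^{2d-1})}^2$. Since $|\nabla V|\lesssim\sqrt V$, we have $\|j_a\|_{L^1}+\|\pi_a\|_{L^1}\lesssim\|a\|_2\|a\|_{\cH^1}$. The norm $|\phi|_M=\|\phi\|_2+M^{-1}\|\phi\|_{\cH^1}$ is preserved by $S(t)$, so integrating in time yields
\begin{equation}\label{eq:virial}
\|\partial_s\Psi\|_{L^2([0,T]\times\R^{2d-1})}\lesssim M^{1/2}|a(0)|_M|b(0)|_M.
\end{equation}
By density, this holds for all data in $\cH^1$.

\emph{Step 2.} Let $|\alpha|\le1$. By \eqref{eq:duhamel-der}, Lemma~\ref{lem:deriv} and Minkowski's inequality, \eqref{eq:virial} applies to $a=\partial_{x'}^\beta y$ and $b=\partial^\alpha z$, with right hand side $L^{|\beta|}M^{|\alpha|+1/2}$. We restrict to $x'=x''$ by means of the rescaled Sobolev inequality
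\[
\sup_{x'}|\phi(x')|^2\lesssim L^{d-1}\sum_{|\beta|\le d}L^{-2|\beta|}\|\partial^\beta\phi\|_{L^2(\R^{d-1})}^2,
\]
applied for fixed $(t,s,x'')$; nothing is needed if $d=1$. This gives
\[
\|\partial_1(y\,\overline{\partial^\alpha z})\|_{L^2L^2}\lesssim L^{(d-1)/2}M^{|\alpha|+1/2}.
\]
By \eqref{eq:str} and \eqref{eq:str2}, $\|\partial_1y\,\partial^\alpha z\|_{L^2L^2}\lesssim L^{D/2}M^{|\alpha|}\le L^{(D-1)/2}M^{|\alpha|+1/2}$. The other coordinates are treated in the same way, so the proposition holds for derivatives of order one and two.

\emph{Step 3.} For $\alpha=0$, write $z=-\Delta\tilde z+V\tilde z$, where $\tilde z=H^{-1}z$ has $L^2$ norm $\O(M^{-2})$. Step 2 takes care of $y\Delta\tilde z$. Finally, \eqref{eq:str} and \eqref{eq:str2} give
\[
\|(\sqrt Vy)(\sqrt V\tilde z)\|_{L^2L^2}\lesssim L^{D/2}M^{-1}\le L^{(D-1)/2}M^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Discrete time}
The following lemma replaces the discrete Strichartz estimates of \cite{Ignat,ORS,Carles}. It involves no localization.

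\begin{lemma}\label{lem:discrete}
Let $(q,r)$ be admissible, $2\le p\le q<\infty$ and $z\in\cU^p$. We can write $z(t_k)=a^k+b^k$, with
\[
\|a\|_{\ell^qL^r}+\Big(\sum_k\|b^k\|_2^p\Big)^{1/p}\lesssim\|z\|_{\cU^p}.
\]
\end{lemma}
\begin{proof}
Consider first $z=S(t)\phi$ and $p=2$. Dividing $[0,T]$, we may assume that the $t_k$ lie in an interval of length $\delta$. For $F^k\in L^{r'}\cap L^2$, expanding the square and using \eqref{eq:disp},
\[
\Big\|\tau\sum_kS(-t_k)F^k\Big\|_2^2\lesssim\tau^2\sum_{k\ne l}\frac{\|F^k\|_{r'}\|F^l\|_{r'}}{|t_k-t_l|^{2/q}}+\sum_k\|\tau F^k\|_2^2.
\]
The first term on the right is $\O(\|F\|_{\ell^{q'}L^{r'}}^2)$, by the discrete Hardy--Littlewood--Sobolev inequality (see \cite{SteinWainger}). This bounds the linear form $F\mapsto\tau\sum\<F^k,S(t_k)\phi\>$ on an intersection of two spaces. The Hahn--Banach theorem splits it into two parts, which are $a$ and $b$.

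For an atom, we use this decomposition on each $I_j$, and the inclusions $l^2\subset l^p\subset l^q$ between unweighted sequence spaces. The general case follows by summation.
\end{proof}

This suggests two norms on $L^2(\R^d)$, which depend on $\tau$:
\begin{align*}
\|\phi\|_E&=\|\phi\|_2+\inf_{\phi=a+b}\big(\|a\|_{r_0}+\tau^{-1/2}\|b\|_2\big),\\
\|F\|_{E'}&=\inf_{F=F_1+F_2}\big(\|F_1\|_2+\|F_2\|_{r_0'}+\tau^{1/2}\|F_2\|_2\big).
\end{align*}
We have $|\<F,\phi\>|\le\|F\|_{E'}\|\phi\|_E$. An operator which is bounded on all $L^p$, $1<p<\infty$, is bounded on $E$ and on $E'$, uniformly in $\tau$.

\begin{proposition}\label{prop:discrete}
We have
\begin{gather}
\|z\|_{\ell^2E}\lesssim\|z\|_{\cU^2},\label{eq:hom}\\
\Big\|\tau\sum_{k\in I}S(-t_k)F^k\Big\|_2\lesssim\|F\|_{\ell^2(I;E')},\label{eq:dual}
\end{gather}
and, if $|I|\le\delta$,
\begin{equation}\label{eq:retarded}
\Big\|\tau\sum_{k\in I,\,k<n}S(t_n-t_k)F^k\Big\|_{\ell^2(I;E)}\lesssim\big(|I|^{1/2}+|I|^\nu\big)\|F\|_{\ell^2(I;E')}.
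\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:discrete} with $p=2$ gives \eqref{eq:hom}, and \eqref{eq:dual} follows by duality. In \eqref{eq:retarded}, the $L^2$ part of the norm of $E$ is controlled by \eqref{eq:dual}. For the other part, split $F=F_1+F_2$ as in the definition of $E'$. By \eqref{eq:hom} and Minkowski's inequality, $F_1$ contributes at most $C\|F_1\|_{\ell^1(I;L^2)}\le C|I|^{1/2}\|F_1\|_{\ell^2(I;L^2)}$. Since the term $k=n$ is absent, \eqref{eq:disp} and Young's inequality bound the contribution of $F_2$ in $\ell^2(I;L^{r_0})$ by
\[
C\tau\sum_{1\le j\le\#I}(j\tau)^{-2/q_0}\|F_2\|_{\ell^2(I;L^{r_0'})}\lesssim|I|^\nu\|F_2\|_{\ell^2(I;L^{r_0'})}.\qedhere
\]
\end{proof}

We call a function $h\ge0$ on $\R^d$ a \emph{weight} if
\[
\|h\|_{r_0/\si}+\tau^{1/2}\|h\|_\infty\lesssim1.
\]
Since $\frac\si{r_0}=\frac12-\frac1{r_0}=\frac1{r_0'}-\frac12$, H\"older's inequality shows that multiplication by $1+h$ is then bounded from $E$ to $L^2$, and from $L^2$ to $E'$. In particular,
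\begin{equation}\label{eq:weight}
|F|\lesssim(1+h)^2|\phi|\quad\Longrightarrow\quad\|F\|_{E'}\lesssim\|(1+h)\phi\|_2\lesssim\|\phi\|_E.
\end{equation}
The consistency error will be estimated in $\cV^2$ rather than $\cU^2$, so we need the following variant of \eqref{eq:hom}.

\begin{lemma}\label{lem:V2}
Let $(h^k)$ be weights such that $\sum_k(\tau\|h^k\|_\infty^2)^P\lesssim1$ for some fixed $P<\infty$. Then $\|(1+h)z\|_{\ell^2L^2}\lesssim\|z\|_{\cV^2}$ for right-continuous $z$.
\end{lemma}
\begin{proof}
Choose $p\in(2,q_0]$ with $(p/2)'\ge P$, and decompose $z$ by \eqref{eq:UV} and Lemma~\ref{lem:discrete}. Then $\|ha\|_{\ell^2L^2}\lesssim\|a\|_{\ell^{q_0}L^{r_0}}$, and by H\"older's inequality,
\[
\|hb\|_{\ell^2L^2}^2\le\sum_k\tau\|h^k\|_\infty^2\|b^k\|_2^2\lesssim\Big(\sum_k\|b^k\|_2^p\Big)^{2/p}.\qedhere
\]
\end{proof}

\section{Cauchy problem}\label{sec:cauchy}

Until the end of Section~\ref{sec:stability}, $u$ is as in Theorem~\ref{theo:main} and $\eta=\eta(\tau)$. For $\zeta\in\C$, let $f(\zeta)=\eps|\zeta|^{2\si}\zeta$ and $g(\zeta)=W\zeta+f(\zeta)$, where the dependence on $x$ is omitted.

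\subsection{Bounds on the exact solution}
\begin{proposition}\label{prop:cauchy}
We have $\|H^{1/2}u\|_{\cU^2}+\|g(u)\|_{L^2L^2}\lesssim1$. If $d\le3$, then also $\|g(u)\|_{L^1\cH^1}\lesssim1$.
\end{proposition}
\begin{proof}
By \cite[Section~4]{Carles}, a solution in $C([0,T];\cH^1)$ satisfies $Ju\in L^{q_0}L^{r_0}$. Sobolev embedding gives $\|u\|_{L^\infty L^{r_0}}\lesssim1$, hence $\|Jf(u)\|_{r_0'}\lesssim\|Ju\|_{r_0}$. Also, $\|Wu\|_{\cH^1}\lesssim1$. Strichartz estimates for $H^{1/2}u$ and \eqref{eq:equiv} yield
\[
\|Ju\|_{L^{q_0}(s,t;L^{r_0})}\lesssim1+(t-s)^\nu\|Ju\|_{L^{q_0}(s,t;L^{r_0})},
\]
so $\|Ju\|_{L^{q_0}L^{r_0}}\lesssim1$. They also yield
\[
\|S(-t)u(t)-S(-s)u(s)\|_{\cH^1}^{q_0'}\lesssim\int_s^t\big(1+\|Ju(t')\|_{r_0}^{q_0'}\big)dt'.
\]
Thus $H^{1/2}u$ is bounded in $\cV^{q_0'}$, hence in $\cU^2$ by \eqref{eq:UV}, as $q_0'<2$.

By \eqref{eq:str}, $u$ is bounded in $L^qW^{1,r}$ for all admissible pairs. If $d\ge3$, the choice $q=\frac{2(d+2)}{d-2}>4\si+2$ bounds $u$ in $L^qL^q$, hence in $L^{4\si+2}L^{4\si+2}$. For $d\le2$, the latter bound follows from $H^1\subset L^{4\si+2}$. This controls $g(u)$ in $L^2L^2$.

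If $d\le3$, take $r$ slightly larger than $D$. Then $W^{1,r}\subset L^\infty$ and $q\ge2\si$, and we conclude from $\|g(u)\|_{\cH^1}\lesssim1+\|u\|_\infty^{2\si}$.
\end{proof}

\subsection{The truncated solution}
Let $K$ be the dyadic integer such that $1\le K\eta<2$, and set
\[
\Pi=\Pi_{K^2},\qquad v=\Pi u,\qquad v^k=v(t_k),\qquad G=\Pi g(u).
\]
The function $v$ is $2K$-localized. With $\cL=i\partial_t-H$, it solves $\cL v=G$, and $G$ obeys the bounds stated for $g(u)$ in Proposition~\ref{prop:cauchy}. By Lemma~\ref{lem:deriv}, $v$ is $C^1$ in time with values in every Sobolev space. Proposition~\ref{prop:cauchy} and \eqref{eq:square} give
\begin{equation}\label{eq:cL}
\|u-v\|_{\cU^2}\lesssim\eta,\qquad\sum_Lc_L^2\lesssim1,\quad\text{where }c_L:=L\|v_L\|_{\cU^2}.
\end{equation}
We have $\tau^{-1/2}\le K\le2/\tau$. When $d\ge4$, we also have
\begin{equation}\label{eq:gamma}
(d-2)\si=2-(2\si+2)\nu\le2-2\gamma,\qquad\tau K^{2-\gamma}\approx1.
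\end{equation}
Inspecting \eqref{eq:eta}, we find that for some $c>0$,
\begin{equation}\label{eq:K}
\tau\Gamma_{2K}^{2\si}\lesssim\begin{cases}1&\text{if }d=3\text{ and }\si\ge1,\\ \tau^c&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:Linfty} and Sobolev embedding, $|\phi|^\si$ is therefore a weight whenever $\phi$ is $2K$-localized and $\|\phi\|_{\cH^1}\lesssim1$. This applies to $v^k$.

\section{Consistency}\label{sec:consistency}

Write $N(\tau)\zeta=\zeta-i\tau g_\tau(\zeta)$, that is,
\[
g_\tau(\zeta)=\frac i\tau\big(e^{-i\tau(W+\eps|\zeta|^{2\si})}-1\big)\zeta.
\]
Primes on functions of $\zeta$ denote real differentials. Direct computations give
\begin{equation}\label{eq:gtau}
\begin{gathered}
|g_\tau(\zeta)|\le2|\zeta|/\tau,\qquad|g_\tau(\zeta)-g(\zeta)|\lesssim\tau(|\zeta|+|\zeta|^{4\si+1}),\\
|g_\tau'(\zeta)|\lesssim1+|\zeta|^{2\si},\qquad|Jg_\tau(\phi)|\lesssim(1+|\phi|^{2\si})|J\phi|.
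\end{gathered}
\end{equation}
The consistency error is
\begin{equation}\label{eq:R}
R^n=i\Pi\Big(\int_0^{t_n}S(t_n-t)g(u(t))dt-\tau\sum_{k<n}S(t_n-t_k)g_\tau(v^k)\Big).
\end{equation}
We extend it to $[0,T]$ by $R(t)=S(t-t_n)R^n$ for $t_n\le t<t_{n+1}$. This section is devoted to the following estimate.

\begin{proposition}\label{prop:consistency}
We have $\|R\|_{\cV^2}\lesssim\eta$.
\end{proposition}

\subsection{Reduction to a quadrature error}
Let $0\le n_0<n_1<\dots\le T/\tau$ and $\sum_j\|\psi_j\|_2^2\le1$. Set $w(t)=S(t)\Pi\psi_j$ on $[t_{n_j},t_{n_{j+1}})$, and $w=0$ elsewhere. This is a $2K$-localized $\cU^2$ atom, which is a free solution on each time step. Since $R^0=0$, it suffices by duality to prove that for all such $w$,
\[
\mathcal E:=\int_0^T\<g(u),w\>dt-\tau\sum_k\<g_\tau(v^k),w(t_k)\>=\O(\eta).
\]
For a nonlinearity $F$, define
\[
Q[F]=\int_0^T\<F(v),w\>dt-\tau\sum_k\<F(v^k),w(t_k)\>.
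\]
Then $\mathcal E=\mathcal E_1+\mathcal E_2+Q[g]$, where
\[
\mathcal E_1=\int_0^T\<g(u)-g(v),w\>dt,\qquad\mathcal E_2=\tau\sum_k\<g(v^k)-g_\tau(v^k),w(t_k)\>.
\]
By H\"older's inequality, \eqref{eq:str} and \eqref{eq:cL},
\[
|\mathcal E_1|\lesssim\|u-v\|_{L^\infty L^2}+\|u-v\|_{L^2L^{r_0}}\|w\|_{L^2L^{r_0}}\lesssim\eta.
\]
For $\mathcal E_2$, we use \eqref{eq:gtau}, then \eqref{eq:telescope} with $\mu=2\si+1$, and finally \eqref{eq:hom} with the weights $|v^k|^\si$:
\[
|\mathcal E_2|\lesssim\tau+\tau\sum_{L\le2K}\Gamma_L^{2\si}\big\||v|^\si v_L\big\|_{\ell^2L^2}\big\||v|^\si w\big\|_{\ell^2L^2}\lesssim\tau\sum_{L\le2K}\frac{\Gamma_L^{2\si}}L.
\]
The last sum is $\O(1)$, $\O(\ln K)$ or $\O(\Gamma_{2K}^{2\si}/K)$, according as $(d-2)\si$ is smaller than, equal to, or larger than $1$. In each case, \eqref{eq:eta} and \eqref{eq:K} give $|\mathcal E_2|\lesssim\eta$.

On each time step, $\frac d{dt}\<F(v),w\>=-i\<\cL F(v),w\>$ for smooth enough $F$. Hence
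\begin{equation}\label{eq:Q}
Q[F]=-i\int_0^T\theta(t)\<\cL F(v),w\>dt,\qquad\theta(t)=t_{k+1}-t\ \text{ on }[t_k,t_{k+1}),
\end{equation}
and $0\le\theta\le\tau$. Since $\cL(Wv)=WG+2\nabla W\cdot\nabla v+v\Delta W$ is bounded in $L^1L^2$, the linear part of $g$ contributes $\O(\tau)$. It remains to prove that
\begin{equation}\label{eq:goal}
|Q[f]|\lesssim\eta.
\end{equation}

Let $F\in C^2(\C;\C)$ be gauge invariant, meaning that $F(e^{is}\zeta)=e^{is}F(\zeta)$ for $s\in\R$. Then $\zeta F_\zeta-\bar\zeta F_{\bar\zeta}=F$, so the terms containing $V$ cancel in $\cL F(v)$:
\begin{equation}\label{eq:LF}
\cL F(v)=F_\zeta(v)G-F_{\bar\zeta}(v)\bar G+2F_{\bar\zeta}(v)\Delta\bar v+\sum_{j=1}^dF''(v)(\partial_jv,\partial_jv).
\end{equation}
In the rest of this section, $\|\cdot\|$ denotes the norm of $L^2L^2$.

\subsection{Case $d\le3$, $\si\ge1$}
\begin{lemma}\label{lem:smooth}
Let $d\le3$ and $\mu=\max(\si,1)$. Let $F\in C^2$ be gauge invariant, with $|F^{(j)}(\zeta)|\lesssim|\zeta|^{2\mu+1-j}$ for $j=0,1,2$. Then
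\[
|Q[F]|\lesssim\tau\Lambda,\qquad\Lambda:=\begin{cases}1&\text{if }d\le2,\\ \ln K&\text{if }d=3,\ \mu=1,\\ K^{\mu-1}&\text{if }d=3,\ \mu>1.\end{cases}
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cL} and the Cauchy--Schwarz inequality, $\sum_{L\le2K}\Gamma_L^{\mu-1}L^{(D-3)/2}c_L\lesssim\Lambda^{1/2}$. So \eqref{eq:telescope} and Proposition~\ref{prop:bilinear} give
\begin{equation}\label{eq:smoothing}
\big\||v|^\mu\partial^\alpha z_M\big\|\lesssim\Lambda^{1/2}M^{|\alpha|-1/2}\|z_M\|_{\cU^2},\qquad|\alpha|\le2.
\end{equation}
We also have
\begin{equation}\label{eq:aux}
\big\||v|^{2\mu}\big\|_{L^\infty L^3}+\big\||v|^{2\mu-1}\big\|_{L^\infty L^6}+\big\||v|^{\mu-1}\nabla v\big\|_{L^4L^3}^2\lesssim\Lambda.
\end{equation}
For $d=3$, this follows from $\|v\|_\infty^{2\mu-2}\lesssim K^{\mu-1}$, the embedding $H^1\subset L^6$ and \eqref{eq:str}. For $d\le2$, we use $|v|^{\mu-1}\le1+|v|^\mu$, the embeddings $H^1\subset L^p$ for $2\le p<\infty$, and the bounds on $\nabla v$ in $L^4L^3$ and $L^4L^4$.

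Insert \eqref{eq:LF} in \eqref{eq:Q}, and integrate by parts in the term containing $\Delta\bar v$:
\[
|Q[F]|\lesssim\tau\iint\big(|v|^{2\mu}|G|+|v|^{2\mu-1}|\nabla v|^2\big)|w|+\sum_{L,M}|\mathcal I_{L,M}|,
\]
where
\[
\mathcal I_{L,M}=\iint\theta\,F_{\bar\zeta}(v)\,\nabla\overline{v_L}\cdot\nabla\overline{w_M}.
\]
By \eqref{eq:aux}, the first double integral is at most
\[
C\Lambda\big(\|G\|_{L^1L^6}\|w\|_{L^\infty L^2}+\|\nabla v\|_{L^3L^{18/5}}^2\|w\|_{L^3L^{18/5}}\big)\lesssim\Lambda.
\]
Here we used Proposition~\ref{prop:cauchy} and the admissibility of $(9/d,18/5)$.

Let $c_M'=\|w_M\|_{\cU^2}$, so that $\sum(c_M')^2\le1$. If $M\le L$, \eqref{eq:smoothing} yields
\[
|\mathcal I_{L,M}|\lesssim\tau\big\||v|^\mu\nabla v_L\big\|\,\big\||v|^\mu\nabla w_M\big\|\lesssim\tau\Lambda(M/L)^{1/2}c_Lc_M'.
\]
If $M>L$, we integrate by parts again to remove the derivative from $w_M$:
\[
|\mathcal I_{L,M}|\lesssim\tau\Big(\big\||v|^\mu\Delta v_L\big\|+\big\||v|^{\mu-1}\nabla v\big\|_{L^4L^3}\|\nabla v_L\|_{L^4L^6}\Big)\big\||v|^\mu w_M\big\|.
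\]
By \eqref{eq:equiv}, \eqref{eq:bernstein} and \eqref{eq:str}, $\|\nabla v_L\|_{L^4L^6}\lesssim L^{d/6}\|H^{1/2}v_L\|_{L^4L^3}\lesssim L^{1/2}c_L$. With \eqref{eq:smoothing} and \eqref{eq:aux}, we get $|\mathcal I_{L,M}|\lesssim\tau\Lambda(L/M)^{1/2}c_Lc_M'$. Schur's test now bounds the sum over $L,M$ by $C\tau\Lambda$.
\end{proof}

If $\si\ge1$, the lemma applies to $F=f$, and $\tau\Lambda\approx\eta$. This proves \eqref{eq:goal}.

\subsection{Case $d\le3$, $\si<1$}
We regularize the nonlinearity near the origin, a device used for $H^2$ solutions in \cite{BaoWang}. For $a>0$, let $f^\flat(\zeta)=\chi(|\zeta|/a)f(\zeta)$ and $f^\sharp=f-f^\flat$. As $f^\sharp$ vanishes for $|\zeta|\le a$, the function $a^{2-2\si}f^\sharp$ satisfies the assumptions of Lemma~\ref{lem:smooth}, uniformly in $a$. Hence $|Q[f^\sharp]|\lesssim a^{2\si-2}\tau\Lambda$.

The function $f^\flat$ vanishes at the origin and has Lipschitz constant $\O(a^{2\si})$, so $\|f^\flat(v)\|_{\cH^1}\lesssim a^{2\si}$. Let $t\in[t_k,t_{k+1})$. The inequality $\|(S(s)-1)\phi\|_2\lesssim|s|^{1/2}\|\phi\|_{\cH^1}$ and the bound on $G$ in $L^2L^2$ give $\|v(t)-v^k\|_2\lesssim\tau^{1/2}$. Therefore
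\[
\big|\<f^\flat(v(t)),w(t)\>-\<f^\flat(v^k),w(t_k)\>\big|\le\|f^\flat(v(t))-S(t-t_k)f^\flat(v^k)\|_2\lesssim a^{2\si}\tau^{1/2}.
\]
Choosing $a^2=\tau^{1/2}\Lambda$, we obtain
\[
|Q[f]|\lesssim a^{2\si}\tau^{1/2}+a^{2\si-2}\tau\Lambda=2\tau^{(1+\si)/2}\Lambda^\si\approx\eta.
\]

\subsection{Case $d\ge4$}
Here $\si<1$. In place of \eqref{eq:smoothing}, we claim that
\begin{equation}\label{eq:smoothing2}
\big\||v|^\si\partial^\alpha z_M\big\|\lesssim M^{|\alpha|-\gamma}\|z_M\|_{\cU^2},\qquad|\alpha|\le2.
\end{equation}
Indeed, $\|v-v_{\le L}\|_{r_0}\lesssim L^{-\nu}$ by the Gagliardo--Nirenberg inequality. H\"older's inequality, \eqref{eq:str}, and Proposition~\ref{prop:bilinear} summed over the dyadic pieces of $v_{\le L}$, give
\begin{align*}
\big\||v|^\si\partial^\alpha z_M\big\|&\le\|v_{\le L}\partial^\alpha z_M\|^\si\|\partial^\alpha z_M\|^{1-\si}+\|v-v_{\le L}\|_{L^\infty L^{r_0}}^\si\|\partial^\alpha z_M\|_{L^2L^{r_0}}\\
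&\lesssim\big((L^{d-3}/M)^{\si/2}+L^{-\si\nu}\big)M^{|\alpha|}\|z_M\|_{\cU^2}.
\end{align*}
Taking $L^{d-3+2\nu}\approx M$ proves \eqref{eq:smoothing2}.

For $\kappa>0$, let $[\zeta]=(\kappa^2+|\zeta|^2)^{1/2}$ and $F(\zeta)=\eps[\zeta]^{2\si}\zeta$. Then $|F'|\lesssim[\zeta]^{2\si}$ and $|F''|\lesssim[\zeta]^{2\si-1}$, uniformly in $\kappa$. Moreover,
\begin{align*}
\RE\,\nabla\big([v]^{2\si-1}\bar v\big)\cdot\nabla v&=[v]^{2\si-1}|\nabla v|^2+(2\si-1)[v]^{2\si-3}|\RE(\bar v\nabla v)|^2\\
&\ge\min(1,2\si)[v]^{2\si-1}|\nabla v|^2.
\end{align*}
Multiplying by $|w|\in H^1$ and integrating by parts,
\[
\int[v]^{2\si-1}|\nabla v|^2|w|\lesssim\int[v]^{2\si}\big(|\Delta v||w|+|\nabla v||\nabla w|\big).
\]
We use this in \eqref{eq:Q} and \eqref{eq:LF}, and let $\kappa\to0$ by dominated convergence:
\[
|Q[f]|\lesssim\tau\iint|v|^{2\si}\big(|G||w|+|\Delta v||w|+|\nabla v||\nabla w|\big).
\]
Summing \eqref{eq:smoothing2} over $M\le2K$ gives
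\[
\big\||v|^\si w\big\|+\big\||v|^\si\nabla v\big\|\lesssim1,\qquad\big\||v|^\si\nabla w\big\|+\big\||v|^\si\Delta v\big\|\lesssim K^{1-\gamma}.
\]
Finally, $\||v|^\si G\|\lesssim\Gamma_{2K}^\si\lesssim K^{1-\gamma}$ by \eqref{eq:gamma}. Hence $|Q[f]|\lesssim\tau K^{1-\gamma}\approx\eta$, which completes the proof of Proposition~\ref{prop:consistency}.

\section{Stability}\label{sec:stability}

Let $e^n=u^n-v^n-R^n$. By \eqref{eq:cL} and Proposition~\ref{prop:consistency}, Theorem~\ref{theo:main} follows once we show that $\|e^n\|_2\lesssim\eta$. This holds for $n=0$. Duhamel's formula and \eqref{eq:R} give
\[
v^n+R^n=S(t_n)\Pi u_0-i\tau\sum_{k<n}S(t_n-t_k)\Pi g_\tau(v^k).
\]
Comparing with $u^{n+1}=S(\tau)(u^n-i\tau g_\tau(u^n))$, we find
\begin{equation}\label{eq:error}
e^{n+1}=S(\tau)\big(e^n-i\tau(F^n+\Xi^n)\big),
\end{equation}
where
\begin{align*}
F^n&=g_\tau(v^n+R^n+e^n)-g_\tau(v^n+R^n),\\
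\Xi^n&=g_\tau(v^n+R^n)-g_\tau(v^n)+(1-\Pi)g_\tau(v^n).
\end{align*}

\subsection{The source term}
The function $R^k$ is $2K$-localized, so $\|R^k\|_{\cH^1}\lesssim K\eta\lesssim1$. Hence $h^k=|v^k|^\si+|R^k|^\si$ is a weight.

\begin{lemma}\label{lem:source}
We have $\|\Xi\|_{\ell^2E'}\lesssim\eta$.
\end{lemma}
\begin{proof}
Using successively \eqref{eq:factor}, \eqref{eq:gtau} with \eqref{eq:weight}, the boundedness of $JH^{-1/2}$, and \eqref{eq:hom}, we get
\[
K\|(1-\Pi)g_\tau(v)\|_{\ell^2E'}\lesssim\|Jg_\tau(v)\|_{\ell^2E'}\lesssim\|Jv\|_{\ell^2E}\lesssim\|H^{1/2}v\|_{\ell^2E}\lesssim1.
\]
Next, $|g_\tau(v^k+R^k)-g_\tau(v^k)|\lesssim(1+h^k)^2|R^k|$. In view of \eqref{eq:weight} and Proposition~\ref{prop:consistency}, it suffices to check the assumption of Lemma~\ref{lem:V2}. In the second case of \eqref{eq:K}, it holds with $P=1/c$.

Suppose now that $d=3$ and $\si\ge1$, and let $z$ be $v$ or $R$. Then $\|z_L\|_{\cV^2}\lesssim L^{-1}$ for $L\le2K$. We apply Lemma~\ref{lem:discrete} to $z_L$, with $p=q=8$ and $r=12/5$. Since $z_L=\Pi_{L^2}z_L$, \eqref{eq:bernstein} gives
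\[
\Big(\sum_k\|z_L(t_k)\|_\infty^8\Big)^{1/8}\lesssim\big(\tau^{-1/8}L^{5/4}+L^{3/2}\big)L^{-1}.
\]
The sum over $L\le2K$ is $\O(K^{1/2})$, because $\tau^{-1/2}\le K$. Therefore
\[
\sum_k\big(\tau\|z(t_k)\|_\infty^{2\si}\big)^{4/\si}\lesssim(\tau K^\si)^{4/\si}\lesssim1,
\]
and we may take $P=4/\si$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
For $\zeta,e\in\C$ with $\tau|\zeta|^{2\si}\lesssim1$, we have
\begin{equation}\label{eq:saturation}
|g_\tau(\zeta+e)-g_\tau(\zeta)|\lesssim\big(1+|\zeta|^{2\si}+\min(|e|^{2\si},\tau^{-1})\big)|e|.
\end{equation}
If $\tau|e|^{2\si}\le1$, this follows from the bound on $g_\tau'$. Otherwise $|\zeta|\lesssim|e|$, and we use the first inequality in \eqref{eq:gtau}.

Let $1\le n_*\le T/\tau$, and assume that
\begin{equation}\label{eq:bootstrap}
\|e^k\|_2\le\tau^{1/2},\qquad0\le k<n_*.
\end{equation}
For such $k$, the function $\tilde h^k=\min(|e^k|^\si,\tau^{-1/2})$ is a weight. Indeed, $r_0/\si=2+2/\si$, so
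\[
\int(\tilde h^k)^{r_0/\si}\le\tau^{-1}\int|e^k|^2\le1.
\]
By \eqref{eq:saturation}, $|F^k|\lesssim(1+h^k+\tilde h^k)^2|e^k|$. Hence \eqref{eq:weight} yields $\|F^k\|_{E'}\lesssim\|e^k\|_E$ for $k<n_*$.

Let $I=\{m,\dots,m'-1\}$, with $m'\le n_*$ and $|I|\le\delta$. Iterating \eqref{eq:error} from the index $m$, and applying Proposition~\ref{prop:discrete} and Lemma~\ref{lem:source}, we obtain
\begin{align*}
\|e\|_{\ell^2(I;E)}&\lesssim\|e^m\|_2+\big(|I|^{1/2}+|I|^\nu\big)\big(\|e\|_{\ell^2(I;E)}+\eta\big),\\
\|e^{m'}\|_2&\lesssim\|e^m\|_2+\|e\|_{\ell^2(I;E)}+\eta.
\end{align*}
So there is $\delta_1>0$, independent of $\tau$ and $n_*$, such that $\|e^{m'}\|_2\lesssim\|e^m\|_2+\eta$ whenever $|I|\le\delta_1$. For $\tau\le\delta_1$, the set $\{0,\dots,n_*-1\}$ splits into at most $2T/\delta_1+1$ such blocks. Thus $\|e^{n_*}\|_2\le C\eta$, with $C$ independent of $\tau$ and $n_*$.

Since $\eta=o(\tau^{1/2})$, for $\tau$ small \eqref{eq:bootstrap} holds with $n_*=1$ and propagates from $n_*$ to $n_*+1$. This proves Theorem~\ref{theo:main}.\qed

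\section{Optimality}\label{sec:sharp}

We now prove Theorem~\ref{theo:sharp}. Multiplying by $e^{it}$, we may take $S(t)=e^{it\Delta}$. The initial data below belong to the Schwartz class and are bounded in $H^1$, uniformly in $\tau$. The corresponding solutions are therefore uniformly bounded in $H^1$ on a common interval $[0,T]$.

\subsection{Case $d=3$, $1<\si<2$}
Let $\varphi(x)=e^{-|x|^2}$, $K=\tau^{-1/\si}$ and $u_0(x)=K^{1/2}\varphi(Kx)$. Then
\[
\|u^1-S(\tau)u_0\|_2=\|N(\tau)u_0-u_0\|_2=K^{-1}\big\|(e^{-i\eps\varphi^{2\si}}-1)\varphi\big\|_2.
\]
On the other hand, $\|f(u)\|_{L^{q_0'}(0,\tau;L^{r_0'})}\lesssim\tau^\nu\|u\|_{L^{q_0}(0,\tau;L^{r_0})}$. Strichartz estimates then give $\|u(\tau)-S(\tau)u_0\|_2\lesssim\tau^\nu\|u_0\|_2=o(K^{-1})$. So the error after one step is at least $c\tau^{1/\si}$.

\subsection{Reduction to the first iterate}
The other examples rely on a resonance between the time step and an oscillation of the data.

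\begin{lemma}\label{lem:born}
Let $v(t)=S(t)u_0$ and $w$ be free solutions with Schwartz data, and let $t_n\le T$. Suppose that $\|v(t)\|_{W^{1,r_0}}+\|w(t)\|_{r_0}\le B$ and $\|v(t)\|_\infty\le B_\infty$ on $[0,t_n]$, and that $\vartheta:=t_n^\nu B^{2\si}$ is small enough. Set $m(t)=\<\partial_1f(v(t)),w(t)\>$ and $\beta=\min(1,2\si)$. Then
\[
\|u^n-u(t_n)\|_2\|\partial_1w(0)\|_2\ge\Big|\tau\sum_{k<n}m(t_k)-\int_0^{t_n}m(t)dt\Big|-Ct_n\big(\vartheta^\beta+\tau B_\infty^{2\si}\big)B^{r_0}.
\]
\end{lemma}
\begin{proof}
As $W=0$, both $f(\phi)$ and $g_\tau(\phi)$ are bounded in $W^{1,r_0'}$ by $C\|\phi\|_{W^{1,r_0}}^{2\si+1}$. So \eqref{eq:disp} gives
\[
\|u^k-v(t_k)\|_{W^{1,r_0}}\lesssim\tau\sum_{l<k}(t_k-t_l)^{\nu-1}\|u^l\|_{W^{1,r_0}}^{2\si+1},
\]
and by induction the left hand side is $\O(\vartheta B)$ for $k\le n$. The same bound holds for $u(t)-v(t)$. Indeed, by \eqref{eq:disp}, the Duhamel map preserves the ball of radius $2B$ in $L^\infty(0,t_n;W^{1,r_0})$, and is a contraction there for the $L^\infty L^{r_0}$ distance. The same inequality gives uniqueness in $L^\infty L^{r_0}$, so the fixed point is $u$.

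Next, $|g_\tau'(\zeta)-f'(\zeta)|\lesssim|\zeta|^{2\si}\min(1,\tau|\zeta|^{2\si})$. Distinguishing the cases $|e|\le|\zeta|$ and $|e|>|\zeta|$, we get
\[
|g_\tau'(\zeta+e)-f'(\zeta)|+|f'(\zeta+e)-f'(\zeta)|\lesssim\tau|\zeta|^{4\si}+|e|^\beta(|\zeta|+|e|)^{2\si-\beta}.
\]
By H\"older's inequality, $\partial_1g_\tau(u^k)-\partial_1f(v(t_k))$ and $\partial_1f(u)-\partial_1f(v)$ are then bounded in $L^{r_0'}$ by $C(\vartheta^\beta+\tau B_\infty^{2\si})B^{2\si+1}$. We conclude from
\[
i\<\partial_1(u^n-u(t_n)),w(t_n)\>=\tau\sum_{k<n}\<\partial_1g_\tau(u^k),w(t_k)\>-\int_0^{t_n}\<\partial_1f(u),w\>dt,
\]
after integrating by parts on the left.
\end{proof}

From now on, $\omega=\sqrt{\pi/\tau}$, so that $e^{2i\omega^2t_k}=1$ for all $k$. We write $x=(x_1,x')$ and $\mathbf e=(1,0,\dots,0)$.

\subsection{Case $\si\le1$: the bound $\tau^{(1+\si)/2}$}
Let $\varphi$ be the Gaussian above, $y=(x_1/\omega,x')$, and $\Phi_\omega(t)=e^{it(\omega^{-2}\partial_{y_1}^2+\Delta_{y'})}\varphi$. As $\omega\to\infty$, $\Phi_\omega(t)$ converges to $\Phi(t)=e^{it\Delta_{y'}}\varphi$ in the Schwartz class, uniformly on $[0,T]$. By Galilean invariance,
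\[
z_0=\omega^{-1/2}\Phi_\omega(t,y),\qquad z_\pm=\omega^{-1/2}e^{i(\pm\omega x_1-\omega^2t)}\Phi_\omega(t,y\mp2t\mathbf e)
\]
are free solutions. Take $v=z_0+\omega^{-1}z_+$ and $w=z_-$. Then $u_0=v(0)$ is bounded in $H^1$, and $\|\partial_1w\|_2\approx\omega$. We may choose $B\approx\omega^{1/r_0-1/2}$ and $B_\infty\lesssim1$. Since $B^{r_0}\approx\omega^{-\si}$, the remainder in Lemma~\ref{lem:born} is $o(\omega^{-\si})$.

In $L^{r_0}$, we have $v=z_0+o(B)$ and $\partial_1v=iz_++o(B)$. Hence, uniformly in $t$,
\[
m(t)=i\int\big(f_\zeta(z_0)z_+\overline{z_-}-f_{\bar\zeta}(z_0)\overline{z_+z_-}\big)dx+o(\omega^{-\si}).
\]
The first term carries the phase $e^{2i\omega^2y_1}$, and is $o(\omega^{-\si})$ by the Riemann--Lebesgue lemma, applied to a compact family in $L^1$. Thus $\omega^\si m(t)=-ie^{2i\omega^2t}\Theta(t)+o(1)$, where
\[
\Theta(t)=\int f_{\bar\zeta}(\Phi(t,y))\,\overline{\Phi(t,y-2t\mathbf e)\Phi(t,y+2t\mathbf e)}\,dy.
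\]
The function $\Theta$ is continuous and $\Theta(0)=\eps\si\|\varphi\|_{r_0}^{r_0}\ne0$. Fix $t_*\le T$ with $\int_0^{t_*}\Theta\ne0$, and let $n=\lfloor t_*/\tau\rfloor$. As $\tau\to0$,
\[
\omega^\si\tau\sum_{k<n}m(t_k)\longrightarrow-i\int_0^{t_*}\Theta,\qquad\omega^\si\int_0^{t_n}m\longrightarrow0.
\]
Lemma~\ref{lem:born} gives $\|u^n-u(t_n)\|_2\gtrsim\omega^{-1-\si}\approx\tau^{(1+\si)/2}$.

\subsection{Case $d=3$, $\si=1$: the logarithm}
The logarithm reflects the failure of the trace theorem from $H^1(\R^3)$ to a line. Let $j=\lfloor c_0\ln\omega\rfloor$, with $c_0>0$ small, and $M=2^j$. Fix a nonzero $\varphi\in C_c^\infty(\R^3)$, nonnegative and supported in the unit ball, and set
\[
\phi(x)=\frac{\chi(x_1)}{\sqrt j}\sum_{l=1}^j\chi(2^l|x'|),\qquad a(x)=M\varphi(x_1,Mx').
\]
The gradients of the functions $\chi(2^l|x'|)$ live on disjoint annuli and have the same norm in $L^2(\R^2)$, so $\|\phi\|_{H^1}\lesssim1$. Also, $\phi=\sqrt j$ on the convex set $\{|x_1|\le1,\ |x'|\le1/M\}$, which contains the support of $a$. Take
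\[
u_0=\phi+\omega^{-1}e^{i\omega x_1}a,\qquad w(0)=e^{-i\omega x_1}a,\qquad n=\lfloor1/(\omega\tau)\rfloor.
\]
Then $\|u_0\|_{H^1}\lesssim1$, $\|\partial_1w\|_2\approx\omega$ and $t_n\le1/\omega$.

Below, the exponents $C$ do not depend on $c_0$. The functions $\phi$ and $a$ are $\O(M^C)$ in $H^5$, so $S(t)\phi-\phi$ and $S(t)a-a$ are $\O(M^C/\omega)$ in $H^3$ for $t\le1/\omega$. Set $a_\pm=e^{i(\pm\omega x_1-\omega^2t)}a(x\mp2\omega t\mathbf e)$. By Galilean invariance, we may take $B,B_\infty\lesssim M^C$, and
\[
\|v-\phi\|_4+\|\partial_1v-\partial_1\phi-ia_+\|_4+\|w-a_-\|_4\lesssim M^C/\omega.
\]
Consequently,
\[
m(t)=\eps\int\phi^2\big(3\partial_1\phi+2ia_+-i\overline{a_+}\big)\overline{a_-}\,dx+\O(M^C/\omega).
\]
The first two terms oscillate in $x_1$, and are $\O(M^C/\omega)$ after an integration by parts. By convexity, $\phi^2=j$ on the support of $a_+a_-$. Therefore
\[
m(t)=-i\eps je^{2i\omega^2t}\Theta(\omega t)+\O(M^C/\omega),\qquad\Theta(s):=\int\varphi(y-2s\mathbf e)\varphi(y+2s\mathbf e)dy.
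\]
Here $\Theta\ge0$ and $\Theta(0)>0$. Since $\omega\tau\to0$, the same comparison of a Riemann sum with an oscillatory integral gives
\[
\Big|\tau\sum_{k<n}m(t_k)-\int_0^{t_n}m\Big|=\frac j\omega\Big(\int_0^1\Theta+o(1)\Big)+\O(M^C\omega^{-2}).
\]
As $\nu=1/4$, we have $\vartheta\lesssim M^C\omega^{-1/4}$, and the remainder in Lemma~\ref{lem:born} is $\O(M^C\omega^{-5/4})$. For $c_0$ small enough, we conclude that
\[
\|u^n-u(t_n)\|_2\gtrsim j\omega^{-2}\approx\tau|\ln\tau|.
\]
This completes the proof of Theorem~\ref{theo:sharp}.\qed

\end{document}
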